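\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem*{prob}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Slopes of Euclidean lattices, Gaussian measures and shortest vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

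\begin{abstract}
We study the computation of the minimal slope of a Euclidean lattice and of its
canonical filtration. We prove that their exact computation reduces, in
randomized polynomial time, to the search for shortest vectors in lattices of no
larger rank. We also compute them deterministically in time $2^{O(n)}$ in rank
$n$. The same holds for Hermitian lattices over a totally real or CM field.
\end{abstract}
\maketitle

\section*{Introduction}

Following the work of G.~Harder and M.~Narasimhan on vector bundles \cite{HN},
U.~Stuhler \cite{Stu} and D.~Grayson \cite{Gra} attached to every Euclidean
lattice a \emph{canonical filtration}. First a tool of reduction theory and
Arakelov geometry, it has since become central in the geometry of numbers. It
underlies the reverse Minkowski theorem of O.~Regev and N.~Stephens-Davidowitz
\cite{RS2} and, through it, the work of V.~Reis and T.~Rothvoss on integer
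programming \cite{RR}. We use the multiplicative conventions of \cite{CN}:
\begin{itemize}
\item a lattice $L$ of rank $n\geq 1$ has \emph{slope} $\mu(L)=(\vol L)^{1/n}$;
\item the least slope of a nonzero sublattice is written $\mu_{\min}(L)$, and $L$
is \emph{semistable} when $\mu_{\min}(L)=\mu(L)$;
\item the canonical filtration is the only one whose successive quotients are
semistable with strictly increasing slopes.
\end{itemize}

In their study of Bost's conjecture
$\mu_{\min}(L\otimes M)=\mu_{\min}(L)\mu_{\min}(M)$, R.~Coulangeon and G.~Nebe
\cite{CN} single out two basic difficulties: understanding the sublattices of a
tensor product, and computing the minimal slope in the first place. They avoid
both by means of multiplicity-free group actions. G.~R\'emond \cite{Rem} then
settled the multiplicity-free case, and H.~Chen and Y.~Yuan \cite{CY} have recently
proved Bost's conjecture in general. The slopes of a tensor product are thus known
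once those of its factors are. This paper deals with the other difficulty.

\begin{prob}
Given the Gram matrix of a lattice, with no assumption on its automorphisms,
compute its minimal slope and its canonical filtration.
\end{prob}

The natural point of comparison is the length $\lambda(L)$ of a shortest nonzero
vector. By Minkowski's theorem,
\begin{equation}\label{mink}
\mu_{\min}(L)\leq\lambda(L)\leq\sqrt n\,\mu_{\min}(L).
\end{equation}
A polynomial time solution would therefore approximate $\lambda(L)$ within
$\sqrt n$, which is not believed to be possible. On the other hand, a shortest
vector can be found deterministically in time $2^{O(n)}$ \cite{MV}, and by a
randomized algorithm in time $2^{n+o(n)}$ \cite{ADRS}. The last exponent has been
lowered to $n/2+o(n)$ in the recent preprint \cite{Hhan}; see also \cite{GHH}.
(Here and below we omit factors polynomial in the size of the input.)

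The minimal slope looks much harder, since it involves sublattices of all ranks,
and short vectors need not lead to them. In $\Z\perp\frac34E_8$, for instance, the
shortest vectors lie in the first summand and the minimal slope is attained on the
second. D.~Dadush and D.~Micciancio \cite{DM} find a densest sublattice of rank $k$
in time $k^{O(kn)}$, which solves the problem in time $n^{O(n^2)}$. In time
$2^{O(n)}$, Dadush \cite{Dad} approximates the minimal slope and the canonical
filtration within a factor $O(\log n)$. We show that the exact problem is in fact
no harder than finding a shortest vector.

\begin{theo}
The canonical filtration of a rational Euclidean lattice of rank $n$ can be
computed exactly
\begin{enumerate}
\item in randomized polynomial time, given an oracle that finds shortest vectors
in lattices of rank at most $n$;
\item deterministically, without oracle, in time $2^{O(n)}$.
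\end{enumerate}
\end{theo}

In particular, one can compute $\mu_{\min}(L)$ and decide semistability within
these bounds. Since the reduction does not increase the rank, each of the running
times quoted above for $\lambda(L)$ holds for $\mu_{\min}(L)$, and so will any
later improvement. The polynomial factors in our proof are very large, and no
practical efficiency is claimed.

The idea is to search among metrics rather than among sublattices. We define a
function on positive quadratic forms, built from the theta series of $L$, whose
near-maximizers contract one member of the canonical filtration and dilate the
quotient. This function is not concave. However, by a correlation inequality of
Regev and Stephens-Davidowitz \cite{RS1}, its critical points are the fixed points
of an order-preserving map. We iterate this map on a long chain of metrics, each
averaged with its neighbours, and show that the middle one gets trapped between two
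near-maximizers. This device is the \emph{spatial coupling} of coding theory
\cite{KRU}. Our analysis adapts to the cone of quadratic forms the potential method
of A.~Yedla, Y.-Y.~Jian, P.~Nguyen and H.~Pfister \cite{YJNP1,YJNP2}, and the shape
of the iteration comes from compressed sensing \cite{DJM}. This gives the slopes to
inverse polynomial precision, whereas distinct slopes may be exponentially close.
To obtain the exact answer, we show that the nearly optimal sublattices generate a
distributive lattice of subspaces, and we construct a basis adapted to the optimal
one.

The paper is organized as follows. Section \ref{prel} collects the facts we need on
slopes and theta series. Section \ref{gauss} contains the variational description
of the canonical filtration and the analysis of the iteration. In Section
\ref{main} we prove the theorem and extend it to $\OK$-lattices.

\section*{Notation}

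The lattice $L$ has rank $n$ and spans the Euclidean space $E$. Sublattices are
always primitive, and $M+N$ is the smallest sublattice containing $M$ and $N$. The
orthogonal projection onto the span of $M$ is $p_M$, and $L/M$ is identified with
$(1-p_M)L$.

We write $\Sy$ for the space of self-adjoint endomorphisms of $E$, with the pairing
$\langle A,B\rangle=\tr AB$. Real numbers are identified with scalar endomorphisms,
and $A\leq B$ means that $B-A$ is positive semidefinite. The operator,
Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.
For $Q>0$, the lattice $L_Q$ is $L$ with the inner product $Qx\cdot y$. Its
sublattices and quotients carry the same subscript.

A lattice, or an endomorphism, is \emph{rational} if its Gram matrix, or its matrix,
in a basis of $L$ is rational. Its \emph{size} is the binary length of that matrix.

\section{Preliminaries on lattices and slopes}\label{prel}

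We first recall the basic structure theorem.

\begin{theorem}[\cite{Stu,Gra}]\label{basics}
A nonzero lattice has a unique filtration
$0=L_{(0)}\subsetneq\dots\subsetneq L_{(m)}=L$ whose quotients $L_{(i)}/L_{(i-1)}$
are semistable, with slopes $\mu_1<\dots<\mu_m$. One has $\mu_{\min}(L)=\mu_1$. The
largest slope $\mu_{\max}(L)$ of a nonzero quotient of $L$ satisfies
$\mu_{\max}(L)=\mu_m=\mu_{\min}(L^*)^{-1}$.
\end{theorem}

We call the $\mu_i$ the \emph{successive slopes} of $L$. By convention
$\mu_{\min}(0)=\infty$, $\mu_{\max}(0)=0$ and $\vol 0=1$.

\begin{defn}
The \emph{degree} of a lattice $M$ is $\deg M=-\log\vol M$. The \emph{defect} of a
sublattice $M$ of $L$ is
\[ d(M)=\max_{N\subset L}\deg N-\deg M\geq0, \]
where $N$ runs over all sublattices, including $0$.
\end{defn}

The next lemma is the parallelogram inequality of Stuhler and Grayson, with a term
that records the angles between the two sublattices.

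\begin{lemma}\label{para}
For all sublattices $M$ and $N$ of $L$,
\[ d(M\cap N)+d(M+N)+\tfrac12\|p_Mp_N-p_{M\cap N}\|_2^2\leq d(M)+d(N). \]
\end{lemma}

\begin{proof}
Written in terms of degrees, the inequality is unchanged on passing to
$L/(M\cap N)$. So assume $M\cap N=0$, and put $A=p_Mp_Np_M$. The group generated by
$M$ and $N$ has finite index in $M+N$, and its volume is
$\vol M\cdot\vol N\cdot\det(1-A)^{1/2}$. It remains to note that
$\det(1-A)\leq e^{-\tr A}$ and $\tr A=\|p_Mp_N\|_2^2$.
\end{proof}

\begin{lemma}\label{isol}
Let $\delta>0$, and assume that
\begin{equation}\label{gap}
|\log\mu_i|\geq\delta\quad\text{for all successive slopes $\mu_i$ of $L$.}
\end{equation}
Let $W$ be the largest member of the canonical filtration with $\mu_{\max}(W)<1$.
Then $d(W)=0$, and $d(M)\geq\delta$ for every sublattice $M\neq W$.
\end{lemma}

\begin{proof}
We have $\mu_{\max}(W)\leq e^{-\delta}$ and $\mu_{\min}(L/W)\geq e^{\delta}$. By
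Lemma \ref{para},
\begin{align*}
\deg M&\leq\deg W-\deg\bigl(W/(M\cap W)\bigr)+\deg\bigl((M+W)/W\bigr)\\
&\leq\deg W-\delta\bigl(\rk(M+W)-\rk(M\cap W)\bigr).\qedhere
\end{align*}
\end{proof}

Set $h(L)=\log\sum_{x\in L}e^{-\pi|x|^2}\geq0$. The Poisson formula reads
\begin{equation}\label{poisson}
h(L)=\deg L+h(L^*).
\end{equation}
The following estimates are standard; compare \cite{Ban}.

\begin{lemma}\label{theta}
Let $L$ be a lattice of rank $n$.
\begin{enumerate}
\item For every sublattice $M$, one has $\deg M\leq h(L)\leq h(M)+h(L/M)$.
\item For $s\geq1$, one has $h(L)\leq n\log s+h(sL)$.
\item If $\mu_{\min}(L)\geq S\geq\max(n,2)$, then $h(L)\leq1/S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{poisson}, $\deg M\leq h(M)\leq h(L)$. The Poisson formula also shows that
the Gaussian sum over a translate of $M$ inside its span is at most the sum over
$M$. Summing over the cosets of $M$ gives the rest of (1). Assertion (2) follows from
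\eqref{poisson} and $h(L^*)\leq h(s^{-1}L^*)$. In (3) we have $\lambda(L)\geq S$. By
comparing volumes, for $j\geq1$ there are at most $(2j+3)^n\leq5^{jn}$ vectors of
length less than $(j+1)S$. Hence
\[ e^{h(L)}-1\leq\sum_{j\geq1}\bigl(5^ne^{-\pi S^2}\bigr)^j
\leq\sum_{j\geq1}e^{-4Sj}\leq1/S.\qedhere \]
\end{proof}

\begin{remark}\label{sizes}
We store sublattices of a rational lattice $L$ through LLL-reduced bases. A
sublattice of volume at most $2^s$ then has size polynomial in $s$ and in the size
of $L$. Sums, intersections, quotients and projections are computable in polynomial
time. Some algorithms quoted below expect a rational basis in the standard $\RR^n$.
An approximate Cholesky decomposition provides one, in time polynomial in $p$, at
the cost of changing all lengths by a factor $1+O(2^{-p})$.
\end{remark}

\section{Grayson--Stuhler filtration and Gaussian measures}\label{gauss}

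In this section we construct, under assumption \eqref{gap}, a metric from which the
sublattice $W$ of Lemma \ref{isol} can be read off. The lattice need not be
rational.

\subsection{Review on discrete Gaussian measures}

For $Q>0$ put $\Phi(Q)=h(L_Q)$. Let $\gamma_Q$ be the probability measure on $L$
proportional to $e^{-\pi Qx\cdot x}$, and define $C(Q)\in\Sy$ by
\[ C(Q)u\cdot u=\pi\int(x\cdot u)^2\,d\gamma_Q(x). \]
The function $\Phi$ is smooth, convex and decreasing, with gradient $-C$. By
\eqref{poisson},
\begin{equation}\label{incr}
\Phi(Q)+\tfrac12\log\det Q\quad\text{is an increasing function of $Q$.}
\end{equation}
In particular
\begin{equation}\label{tail}
\int e^{\pi Qx\cdot x/2}\,d\gamma_Q(x)=e^{\Phi(Q/2)-\Phi(Q)}\leq2^{n/2}.
\end{equation}
The second assertion below is due to Regev and Stephens-Davidowitz \cite{RS1}. We
give the short proof, as everything rests on it.

\begin{proposition}\label{mono}
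One has $0\leq C(Q)\leq\frac12Q^{-1}$. If $Q\leq Q'$, then $C(Q)\geq C(Q')$.
\end{proposition}

\begin{proof}
The upper bound is the derivative of \eqref{incr}. For the second assertion it
suffices to differentiate $C(Q)u\cdot u$ in the direction of a rank one form
$(x\cdot v)^2$. The derivative is $-\pi^2$ times the covariance of $(x\cdot u)^2$ and
$(x\cdot v)^2$.

Let $x$ and $x'$ be independent with law $\gamma_Q$, and put $y=x+x'$, $y'=x-x'$. The
pair $(y,y')$ runs over all pairs of vectors congruent modulo $2L$, with weight
proportional to $e^{-\pi Qy\cdot y/2}e^{-\pi Qy'\cdot y'/2}$. Thus, given their class
modulo $2L$, the vectors $y$ and $y'$ are independent and have the same law. With
$q(z)=(z\cdot u)(z\cdot v)$, it follows that
\[ q(y)q(y')=\bigl((x\cdot u)^2-(x'\cdot u)^2\bigr)
\bigl((x\cdot v)^2-(x'\cdot v)^2\bigr) \]
has nonnegative expectation. This expectation is twice the covariance in question.
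\end{proof}

\subsection{A variational description of the canonical filtration}

Until the end of this section, we assume \eqref{gap} with $0<\delta\leq1$, and $W$ is
as in Lemma \ref{isol}. Set
\[ S=\lceil n+9/\delta\rceil,\qquad a=\frac1{4S^{12}},\qquad b=\frac ae,\qquad
R=\frac2a. \]
For $c>0$ and $Q>a$ we define
\[ U_c(Q)=\Phi(Q)+\tfrac14\log\det(Q-a)-c\tr(Q-a),\qquad U=U_b. \]
On this domain $\Phi$ is bounded, and $U_c$ tends to $-\infty$ at the boundary and
at infinity. So $U_c$ attains its maximum.

\begin{defn}
We say that $Q$ \emph{separates} $W$ if $\mu_{\max}(W_Q)\leq1/S$ and
$\mu_{\min}((L/W)_Q)\geq S$.
\end{defn}

Both quantities increase with $Q$. Hence, if $Q^-\leq Q\leq Q^+$ and both $Q^-$ and
$Q^+$ separate $W$, then so does $Q$.

\begin{proposition}\label{var}
Every $Q>a$ with $U(Q)\geq\max U-\delta/2$ separates $W$.
\end{proposition}

\begin{proof}
Put $\varphi(q)=\frac14\log(q-a)-b(q-a)$ and $\alpha=-\frac14\log(4a)=3\log S$. If
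$q_1\leq\dots\leq q_n$ are the eigenvalues of $Q$, then
$U(Q)=\Phi(Q)+\sum_i\varphi(q_i)$. For all $q>a$,
\begin{equation}\label{phi}
\varphi(q)-\tfrac12\log q\leq\alpha,\qquad\varphi(q)-\tfrac14\log q\leq0,\qquad
\varphi(q)\leq\alpha.
\end{equation}
The first inequality follows from $(q-a)/q^2\leq1/(4a)$, and its left-hand side
equals $\alpha-ab$ at $q=2a$. The last one is an equality at the maximum
$q_0=a+1/(4b)$ of $\varphi$. Evaluating $U$ at $2a\,p_W+q_0(1-p_W)$ and using Lemma
\ref{theta}\,(1), we get
\begin{equation}\label{low}
\max U\geq\deg W+n\alpha-nab\geq\deg W+n\alpha-1/S.
\end{equation}

Now let $Q>a$ be arbitrary. In the canonical filtration of $L_Q$, let $V$ be the
largest member with $\mu_{\max}(V_Q)\leq1/S$, and $V'$ the largest with
$\mu_{\max}(V'_Q)<S$. Denote their ranks by $k$ and $k+m$. Lemma \ref{theta}\,(3)
applies to $(V_Q)^*$, to $S^2(V'/V)_Q$ and to $(L/V')_Q$. Together with
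\eqref{poisson} and the other two parts of that lemma, this gives
\[ \Phi(Q)\leq\deg V_Q+2m\log S+3/S. \]
Since $\deg V_Q\leq\deg V'_Q+m\log S$, we deduce
\[ \Phi(Q)\leq\tfrac12(\deg V_Q+\deg V'_Q)+\tfrac52m\log S+3/S. \]
By interlacing of eigenvalues, $\deg V_Q\leq\deg V-\frac12\sum_{i\leq k}\log q_i$,
and similarly for $V'$. We add $\sum_i\varphi(q_i)$ and apply the three inequalities
\eqref{phi} for $i\leq k$, for $k<i\leq k+m$ and for $i>k+m$ respectively. The result
is
\[ U(Q)\leq\tfrac12(\deg V+\deg V')+n\alpha-\tfrac12m\log S+3/S. \]
If $U(Q)\geq\max U-\delta/2$, comparison with \eqref{low} yields
\[ \tfrac12\bigl(d(V)+d(V')\bigr)+\tfrac12m\log S\leq\delta/2+4/S<\delta. \]
As $\frac12\log S>1$, we have $m=0$. Then $V=V'$ has defect less than $\delta$, so it
equals $W$ by Lemma \ref{isol}. This means that $Q$ separates $W$.
\end{proof}

\subsection{A coupled iteration}

For $a/4\leq c\leq a/2$ and $Y\geq0$, put
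\[ g_c(Y)=a+\tfrac14(c+Y)^{-1}. \]
This map reverses the order and satisfies
\begin{equation}\label{lip}
a<g_c(Y)\leq R,\qquad\|g_c(Y)-g_c(Y')\|\leq R^2\|Y-Y'\|.
\end{equation}
The critical points of $U_c$ are the solutions of $P=g_c(C(P))$. In particular they
lie in the order interval $[a,R]$. On this interval $0\leq C\leq R$, by Proposition
\ref{mono}. We set
\[ w=R^5,\qquad\ell=nRw^2,\qquad\tau=(2\ell+1)nRw. \]
For a sequence $X=(X_i)_{i\in\Z}$ in $[a,R]$, define
\[ (T_cX)_i=\frac1w\sum_{k=i}^{i+w-1}g_c\Bigl(\frac1w\sum_{j=k-w+1}^kC(X_j)\Bigr). \]
The outer average is over the $w$ windows of length $w$ that contain $i$. So
$(T_cX)_i$ depends only on the $X_j$ with $|j-i|<w$, and $T_c$ commutes with
translations and with the reflection $i\mapsto-i$. By Proposition \ref{mono}, $T_c$
preserves the termwise order. It therefore maps increasing sequences to increasing
sequences, and decreasing ones to decreasing ones.

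Our algorithm iterates $T_b$, with approximate values of $C$ and with frozen ends.
Start from $X^0_i=a$ for $i\leq0$ and $X^0_i=R$ for $i>0$. Given $X^t$, choose any
$B_j\in\Sy$ with $\|B_j-b-C(X^t_j)\|\leq1/w$, and put
\begin{equation}\label{iter}
X^{t+1}_i=a+\frac14\sum_{k=i}^{i+w-1}\Bigl(\sum_{j=k-w+1}^kB_j\Bigr)^{-1}
\quad(|i|\leq\ell),\qquad X^{t+1}_i=X^t_i\quad(|i|>\ell).
\end{equation}
The numbers $b\pm1/w$ lie in $[a/4,a/2]$, and for $|i|\leq\ell$ we have
\begin{equation}\label{sandwich}
(T_{b+1/w}X^t)_i\leq X^{t+1}_i\leq(T_{b-1/w}X^t)_i.
\end{equation}
In particular all the $X^t_i$ stay in $[a,R]$.

\begin{theorem}\label{wave}
Whatever the choices of the $B_j$, the form $X^\tau_0$ separates $W$.
\end{theorem}

The proof depends on the following lemma. It says that a nearly stationary monotone
sequence cannot lead from a critical point to a plateau on which $U_c$ is noticeably
smaller.

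\begin{lemma}\label{shift}
Let $P=g_c(C(P))$, and let $X$ be an increasing or decreasing sequence in $[a,R]$
with $X_i=P$ for $i<-\ell$. Let $m\geq-\ell$ be such that
\[ \|(T_cX)_i-X_i\|\leq1/w\quad(-\ell\leq i\leq m),\qquad
\|C(X_{m+w})-C(X_m)\|\leq1/w. \]
Then $Q=g_c(C(X_m))$ satisfies $U_c(Q)\geq U_c(P)-2nR^4/w$.
\end{lemma}

\begin{proof}
Consider the functions
\[ H(A)=\Phi(A)+\langle A,C(A)\rangle,\qquad
G(Y)=-a\tr Y-\tfrac14\log\det\bigl(4e(c+Y)\bigr). \]
Since $\Phi$ is convex with gradient $-C$,
\begin{equation}\label{conv}
H(A)\leq\Phi(A')+\langle A',C(A)\rangle\quad\text{for all }A,A'>0.
\end{equation}
The function $G$ is convex with gradient $-g_c$, and direct substitution shows that
$U_c(A)=\Phi(A)+\langle A,Y\rangle+G(Y)$ whenever $A=g_c(Y)$. Hence
\begin{equation}\label{ends}
U_c(P)=H(P)+G(C(P)),\qquad U_c(Q)\geq H(X_m)+G(C(X_m)).
\end{equation}

We cut off the sequence at $m$, and put
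\[ C_i=C(X_{\min(i,m)}),\qquad Y_k=\frac1w\sum_{j=k-w+1}^kC_j,\qquad
\widetilde X_i=\frac1w\sum_{k=i}^{i+w-1}g_c(Y_k). \]
By monotonicity, $\|C_j-C(X_j)\|\leq1/w$ for $j\leq m+w$. So \eqref{lip} and the
first hypothesis give
\begin{equation}\label{close}
\|X_i-\widetilde X_i\|\leq(1+R^2)/w\qquad(-\ell\leq i\leq m).
\end{equation}
The increments $\Delta C_i=C_i-C_{i-1}$ vanish outside this range. They are all
semidefinite of the same sign, and so are the $\Delta Y_k=(C_k-C_{k-w})/w$. Therefore
\[ \sum_i\|\Delta C_i\|_1\leq nR,\qquad\sum_k\|\Delta Y_k\|_1\leq nR,\qquad
\|\Delta Y_k\|\leq R/w. \]

Apply \eqref{conv} with $A=X_{i-1}$ and $A'=X_i$, and sum over $-\ell\leq i\leq m$.
This gives
\[ H(X_m)-H(P)\geq\sum_i\langle X_i,\Delta C_i\rangle. \]
On the other hand, $Y_k$ equals $C(P)$ for small $k$ and $C(X_m)$ for large $k$. The
convexity of $G$ and \eqref{lip} give
\begin{align*}
G(C(X_m))-G(C(P))&\geq-\sum_k\langle g_c(Y_{k-1}),\Delta Y_k\rangle\\
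&\geq-\sum_k\langle g_c(Y_k),\Delta Y_k\rangle-\frac{nR^4}w
=-\sum_i\langle\widetilde X_i,\Delta C_i\rangle-\frac{nR^4}w.
\end{align*}
For the last equality, write $\Delta Y_k=\frac1w\sum_{i=k-w+1}^k\Delta C_i$ and
exchange the sums. Adding the two estimates and using \eqref{ends} and \eqref{close},
we find
\[ U_c(Q)-U_c(P)\geq-\frac{nR(1+R^2)+nR^4}w\geq-\frac{2nR^4}w.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{wave}]
Let $c=b-1/w$, and let $P$ be a maximizer of $U_c$. We compare $X^t$ with an
auxiliary iteration $Z^t$. Put $Z^0_i=P$ for $i<-\ell$ and $Z^0_i=R$ for
$i\geq-\ell$. Let $Z^{t+1}_i=(T_cZ^t)_i$ for $|i|\leq\ell$, the other terms being
frozen. The operator $T_c$ preserves the order, fixes the constant sequence $P$ and
takes values at most $R$. By induction, it follows that $P\leq Z^t_i\leq R$, that
$Z^t_i$ increases with $i$, and that it decreases with $t$. By \eqref{sandwich} and
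the same induction, $X^t\leq Z^t$.

The sum $\sum_{|i|\leq\ell}\tr Z^t_i$ decreases with $t$ and lies between $0$ and
$\tau/w$. So there is $t<\tau$ such that $\|Z^t_i-Z^{t+1}_i\|\leq1/w$ for all $i$.
Fix such a $t$. As $m$ runs over the $nRw$ integers $w,2w,\dots,\ell$, the norms
$\|C(Z^t_{m+w})-C(Z^t_m)\|$ add up to at most $nR$. One of them is therefore at most
$1/w$. For this $m$, Lemma \ref{shift} shows that $Q^+=g_c(C(Z^t_m))$ satisfies
\[ U_c(Q^+)\geq\max U_c-2nR^4/w. \]
We have $|U_c(Q)-U(Q)|\leq nR/w$ for $a<Q\leq R$, and this range contains $Q^+$ and
the maximizers of $U$. Hence
\[ U(Q^+)\geq\max U-4n/R\geq\max U-\delta/2, \]
and $Q^+$ separates $W$ by Proposition \ref{var}. Moreover $Z^t_j\leq Z^t_m$ for all
$j<w$, so that
\[ X^\tau_0\leq Z^\tau_0\leq Z^{t+1}_0=(T_cZ^t)_0\leq Q^+. \]

For a lower bound, take $c=b+1/w$ and a maximizer $P$ of $U_c$. Start the auxiliary
iteration from $Z^0_i=P$ for $i<-\ell$ and $Z^0_i=a$ for $i\geq-\ell$. Now $Z^t_i$
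decreases with $i$ and increases with $t$, and $X^t_{-i}\geq Z^t_i$ because $T_c$
commutes with the reflection. The same argument produces a form $Q^-\leq X^\tau_0$
which separates $W$. Since $Q^-\leq X^\tau_0\leq Q^+$, the theorem follows.
\end{proof}

\section{Main result}\label{main}

\begin{theorem}\label{mt}
Let $L$ be a rational lattice of rank $n$ and size $s$. Bases of the members of its
canonical filtration can be computed
\begin{enumerate}
\item with probability at least $2/3$, by a randomized algorithm that runs in time
$s^{O(1)}$ and calls a shortest vector oracle on lattices of rank at most $n$;
\item by a deterministic algorithm that runs in time $2^{O(n)}s^{O(1)}$.
\end{enumerate}
\end{theorem}

We shall give a deterministic polynomial time algorithm that uses two subroutines,
both on rational lattices of rank at most $n$.
\begin{enumerate}
\item[(A)] Given a rational $Q\geq a$ and $\varepsilon>0$, find a rational element of
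$\Sy$ within $\varepsilon$ of $C(Q)$. Here $1/a$ and $1/\varepsilon$ are bounded by a
fixed polynomial in the rank.
\item[(B)] Find a nonzero vector of at most twice the shortest length.
\end{enumerate}
The output of (A) is rounded to a precision that does not depend on $Q$, so that
sizes do not grow during the iteration \eqref{iter}.

\begin{lemma}\label{sub}
Both subroutines can be carried out in randomized polynomial time, with
exponentially small probability of error, given a shortest vector oracle in the same
rank. They can also be carried out deterministically in time $2^{O(n)}$ times a
polynomial in the size of the input.
\end{lemma}

\begin{proof}
For (B), use Remark \ref{sizes} and either the oracle or \cite{MV}. For (A), note
first that by \eqref{incr} the change of metric in Remark \ref{sizes} modifies $\Phi$
by $O(n2^{-p})$. It modifies $\gamma_Q$ by the same order in total variation. It is
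thus harmless.

\emph{Randomized version.} We use a theorem of Stephens-Davidowitz \cite{SD}: for
every fixed polynomial $f$, given a shortest vector oracle in rank $n$, one can
sample in expected polynomial time from a distribution within total variation
distance $1/f(n)$ of the centered discrete Gaussian measure of a lattice of rank $n$.
Draw such samples $x$ for $\gamma_Q$, and replace by $0$ those with $Qx\cdot x>r$. By
\eqref{tail} and $Q\geq a$, this truncation changes $C(Q)$ by at most $\varepsilon/3$
for some $r$ polynomial in $n$. The truncated samples satisfy $|x|^2\leq r/a$. So the
error due to the sampler is at most $\varepsilon/3$ for a suitable $f$. By
Hoeffding's inequality, the mean of polynomially many samples has the required
accuracy.

\emph{Deterministic version.} By \eqref{tail}, the second derivatives of $\Phi$ are
$O(2^{n/2}a^{-2})$ on $Q\geq a/2$. Using difference quotients, it is therefore enough
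to compute $h(\Lambda)$ within $2^{-p}$, for a rational lattice $\Lambda$, in time
$2^{O(n)}$ times a polynomial in $p$ and in the size. We do so with the duplication
formula, which serves similar purposes in \cite{ADRS,EK}. For $u\in\Lambda/2\Lambda$
put $\theta_u(t)=\sum_{y\in u}e^{-\pi t|y|^2/4}$, so that
$h(\Lambda)=\log\theta_0(1)$. The substitution $(y,y')=(x+x',x-x')$ gives
\begin{equation}\label{dup}
\theta_u(t)^2=\sum_{v\in\Lambda/2\Lambda}\theta_v(2t)\,\theta_{u+v}(2t).
\end{equation}

Let $m_u$ be the least value of $|y|^2$ on $u$, and let $N_u$ be the number of vectors
that attain it. In deterministic time $2^{O(n)}$, the algorithm of \cite{MV} finds one
such vector and lists the at most $2^{n+1}$ Voronoi relevant vectors of $2\Lambda$.
The minimal vectors of $u$ are distinct modulo $4\Lambda$, so $N_u\leq2^n$. They are
the vertices of a translate of a Delaunay polytope of $2\Lambda$, whose edges are
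relevant vectors. A search in its edge graph thus gives $N_u$.

Let $q$ be a common denominator of the Gram matrix of $\Lambda$. Squared lengths lie
in $q^{-1}\Z$, and at most $(1+2\sqrt{qm_u+j})^n$ vectors have $|y|^2\leq m_u+j/q$.
Hence there is a $k$, polynomial in $p$ and in the size, such that
\[ \bigl|\log\theta_u(2^k)-\log N_u+\pi2^{k-2}m_u\bigr|\leq2^{-p-1}
\quad\text{for all }u. \]
Now apply \eqref{dup} $k$ times, working with logarithms. Each step takes $O(4^n)$
operations on numbers of polynomial length. Apart from rounding, it does not increase
the largest error in the $\log\theta_u$.
\end{proof}

Theorem \ref{wave} now gives an approximate solution.

\begin{lemma}\label{approx}
Let $0<\varepsilon\leq1$ be rational, with $1/\varepsilon$ polynomial in $n$. Using
{\rm(A)} and {\rm(B)}, one can find in polynomial time a sublattice of defect at most
$\varepsilon$.
\end{lemma}

\begin{proof}
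Suppose first that \eqref{gap} holds with $\delta=\varepsilon/(4n^2)$. The numbers
$S,R,w,\ell,\tau$ are polynomial in $n$, so we can compute $Q=X^\tau_0$, which
separates $W$. Start from $V=0$. As long as $V\neq L$ and (B) returns a vector of
length less than $1$ in $(L/V)_Q$, enlarge $V$ by this vector. Throughout we have
$V\subset W$, since vectors outside $W/V$ have length at least $S$. While $V\neq W$,
the lattice $(W/V)_Q$ contains a nonzero vector of length at most $\sqrt n/S<1/2$, by
\eqref{mink}. So the procedure ends with $V=W$. Even if \eqref{gap} fails, it stops
after at most $n$ steps, and sizes remain polynomial because $\vol V_Q\leq1$.

In general, run this procedure on the lattices $(1+2\delta)^{2j}L$ for
$0\leq j\leq n$, and keep the output of largest degree in $L$. The logarithms of the
scaling factors are at least $2\delta$ apart. Each of the at most $n$ successive
slopes thus violates \eqref{gap} for at most one $j$. So for some $j$ the output
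maximizes the degree in the rescaled lattice. Rescaling lowers every degree by an
amount between $0$ and $4n^2\delta=\varepsilon$, whence the claim.
\end{proof}

To make the result exact, we need the structure of the sublattices of small defect.
Put
\[ \eta=10^{-5}n^{-6},\qquad\rho=n^{-3/2}/80. \]
Call a sublattice \emph{admissible} if it is $0$, or $L$, or a sum of intersections of
sublattices of defect at most $3n\eta$.

\begin{lemma}\label{distr}
Admissible sublattices $M$ and $N$ satisfy
\begin{equation}\label{comm}
\|p_Mp_N-p_{M\cap N}\|_2\leq\rho.
\end{equation}
The admissible sublattices are closed under sum and intersection, and these
operations distribute over each other.
\end{lemma}

\begin{proof}
An irredundant sum or intersection has at most $n$ terms. By Lemma \ref{para}, an
admissible sublattice other than $0$ and $L$ thus has defect at most $3n^3\eta$. The
same lemma gives \eqref{comm}, since $12n^3\eta\leq\rho^2$ and the cases of $0$ and
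$L$ are trivial.

Closure under sums is clear. Let $M$, $N$, $N'$ be admissible, and suppose that
$(M\cap N)+(M\cap N')$ is strictly contained in $M\cap(N+N')$. Take a unit vector $x$
in the span of the latter and orthogonal to the former. Then
$p_Nx=(p_Np_M-p_{M\cap N})x$ has length at most $\rho$, and so has $p_{N'}x$. On the
span of $N+N'$, the eigenvalues of $p_N+p_{N'}$ are among $1$, $2$ and the
$1\pm\cos\vartheta$, where $\vartheta$ runs over the nonzero principal angles between
$N$ and $N'$. By \eqref{comm}, $\cos\vartheta\leq\rho$. Therefore
$1-\rho\leq|p_Nx|^2+|p_{N'}x|^2\leq2\rho^2$, which is false.

So intersection distributes over sum. It follows that the intersection of two sums of
intersections is again such a sum. Finally, the two distributive laws are equivalent.
\end{proof}

\begin{proposition}\label{exact}
Using {\rm(A)} and {\rm(B)}, one can find in polynomial time a sublattice of defect
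$0$.
\end{proposition}

\begin{proof}
Fix a sublattice $W$ of defect $0$, which the algorithm does not know. We first
construct a basis of $\QQ L$ such that $\QQ W$ is spanned by part of it.

\emph{Step 1: perturbing the metric.} Let $A\in\Sy$ be rational with $\|A\|\leq1$.
Since $|\log(1-x)+x|\leq x^2$ for $|x|\leq1/2$, every sublattice $N$ satisfies
\[ \bigl|\deg N_{1-2\eta A}-\deg N-\eta\langle A,p_N\rangle\bigr|\leq2n\eta^2. \]
Let $M=M(A)$ be the output of Lemma \ref{approx} for $L_{1-2\eta A}$, with
$\varepsilon=n\eta^2$. For every sublattice $N$ we then have
\[ \eta\langle A,p_M\rangle-d(M)\geq\eta\langle A,p_N\rangle-d(N)-5n\eta^2, \]
defects being taken in $L$. The choice $N=W$ shows that $d(M)\leq3n\eta$, so $M$ is
admissible. Moreover
\begin{equation}\label{bias}
\langle A,p_M\rangle\geq\langle A,p_N\rangle-\frac1{20n}\qquad
\text{whenever }d(N)\leq d(M).
\end{equation}

\emph{Step 2: a flag adapted to $W$.} Let $0=V_0\subsetneq\dots\subsetneq V_r=L$ be a
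flag of admissible sublattices. Let $\Pi_j=p_{V_j}-p_{V_{j-1}}$, and let $E_j$ be its
image, of dimension $n_j$. For an admissible $M$ put
\[ M^{[j]}=V_{j-1}+(V_j\cap M),\qquad k_j(M)=\rk M^{[j]}-\rk V_{j-1}. \]
The operator $q=p_{V_j\cap M}-p_{V_{j-1}\cap M}$ is an orthogonal projection of rank
$k_j(M)$. By \eqref{comm}, $\|\Pi_jp_M-q\|_2\leq2\rho$, and hence
$\|\Pi_jp_M\Pi_j-q\|_2\leq4\rho$. So $k_j(M)$ of the eigenvalues of $\Pi_jp_M\Pi_j$
on $E_j$ lie within $4\rho$ of $1$, and the others lie within $4\rho$ of $0$. As
$4\rho\sqrt n=1/(20n)$, we also get
\begin{equation}\label{trace}
\bigl|\langle\Pi_j,p_M\rangle-k_j(M)\bigr|\leq\frac1{20n}.
\end{equation}

Choose a rational orthogonal basis $\mathcal A_j$ of the space of traceless
self-adjoint endomorphisms of $E_j$, with $\frac12\leq\|A\|_2\leq1$ for all
$A\in\mathcal A_j$. Extend these endomorphisms by zero on $E_j^\perp$. We claim that
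if $0<k_j(W)<n_j$, then $0<k_j(M(A))<n_j$ for some $A\in\pm\mathcal A_j$.

Indeed, the traceless part of $\Pi_jp_W\Pi_j$ on $E_j$ then has Hilbert--Schmidt norm
at least $(1-8\rho)/\sqrt2\geq1/2$. Since $\mathcal A_j$ has at most $n^2$ elements,
$\langle A,p_W\rangle\geq1/(4n)$ for some $A\in\pm\mathcal A_j$. By \eqref{bias},
$M=M(A)$ satisfies $\langle A,p_M\rangle\geq1/(5n)$. If $k_j(M)$ were $0$ or $n_j$,
then $\Pi_jp_M\Pi_j$ would be within $4\rho$ of a scalar on $E_j$ in operator norm.
This would give $\langle A,p_M\rangle\leq1/(20n)$, and the claim follows.

The algorithm starts from the flag $0\subset L$ and computes $M=M(A)$ for all $j$ and
all $A\in\pm\mathcal A_j$. If $0<k_j(M)<n_j$ for one of them, it inserts $M^{[j]}$ into
the flag and starts again. The new flag is admissible by Lemma \ref{distr}. In
particular its proper members have volume at most $2$, hence polynomial size. After
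at most $n$ rounds nothing is inserted, and then $k_j(W)\in\{0,n_j\}$ for all $j$.

\emph{Step 3: a basis adapted to $W$.} For each $j$ compute
$N_j=M(\Pi_j-\frac1{2n})$. We claim that
\begin{equation}\label{inside}
k_j(W)=n_j\quad\Longrightarrow\quad k_j(N_j)=n_j\ \text{ and }\ N_j\subset W.
\end{equation}
Assume $k_j(W)=n_j$. By \eqref{bias} and \eqref{trace}, every admissible $N$ with
$d(N)\leq d(N_j)$ satisfies
\[ k_j(N_j)-\frac{\rk N_j}{2n}\geq k_j(N)-\frac{\rk N}{2n}-\frac3{20n}. \]
Taking $N=W$ gives $k_j(N_j)>n_j-1$, so $k_j(N_j)=n_j$. Next take $N=N_j\cap W$. This
is allowed, as $d(N)\leq d(N_j)$ by Lemma \ref{para}. By distributivity,
$N^{[j]}=N_j^{[j]}\cap W^{[j]}=V_j$. The inequality thus gives
$\rk N_j-\rk N\leq3/10$. Hence $N_j=N$, which proves \eqref{inside}.

For each $j$, choose $n_j$ vectors of $V_j$ that are independent modulo $V_{j-1}$,
taking them in $V_j\cap N_j$ whenever $k_j(N_j)=n_j$. Together they form a basis
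$v_1,\dots,v_n$ of $\QQ L$. By \eqref{inside}, at least $\sum_jk_j(W)=\rk W$ of these
vectors lie in $W$, so they span $\QQ W$.

\emph{Step 4: choosing the subset.} For $J\subset\{1,\dots,n\}$, let $L_J$ be the
sublattice spanned by the $v_i$ with $i\in J$. Since $W$ is one of the $L_J$, it
remains to minimize $f(J)=\log\vol L_J$. This function is submodular, by Lemma
\ref{para}. The numbers $(\vol L_J)^2$ are rationals of polynomial size, so distinct
values of $f$ differ by at least $2^{-p}$ for some polynomially bounded $p$. Let
$F_0(J)$ be an integer within $1$ of $2^p(n^2+3)f(J)$, computed by a fixed rule, and
put
\[ F(J)=F_0(J)+2|J|(n-|J|). \]
For incomparable $J$ and $J'$, the last term contributes at least $4$ to
$F(J)+F(J')-F(J\cup J')-F(J\cap J')$, which absorbs the rounding errors. So $F$ is
submodular, and each of its minimizers minimizes $f$. Finally, an integer valued
submodular function that can be evaluated in polynomial time can be minimized in
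polynomial time \cite{GLS,Sch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
We may assume that the Gram matrix is integral, of determinant $D$. The numbers
$(\vol L_{(i)})^2$ are integers between $1$ and $D$. If $k$ is the rank of
$L_{(i)}/L_{(i-1)}$, then $(\mu_i/\mu(L))^{2nk}$ is a quotient of two positive integers
at most $D^{2n}$. Hence $|\log(\mu_i/\mu(L))|$ is either zero or at least
$\sigma=D^{-2n}/(2n^2)$.

Choose a rational number $t$ of polynomial size with $e^{-\sigma}<t\mu(L)<1$. No
successive slope of $tL$ equals $1$. By Lemma \ref{isol}, Proposition \ref{exact}
applied to $tL$ returns the largest member $W$ of the canonical filtration of $L$ with
$\mu_{\max}(W)\leq\mu(L)$. This member is nonzero, and it equals $L$ exactly when $L$
is semistable. If $W\neq L$, we treat $W$ and $L/W$ in the same way and concatenate
their filtrations. Fewer than $2n$ lattices occur. Each is of the form
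$L_{(j)}/L_{(i)}$, and so has polynomial size by Remark \ref{sizes}. Both assertions
now follow from Lemma \ref{sub}.
\end{proof}

We finish with the setting of \cite{CN}. Let $K$ be a totally real or CM field. A
\emph{$K$-rational $\OK$-lattice} is a finitely generated projective $\OK$-module with
a totally positive definite $K$-valued Hermitian form. It is given by the Euclidean
lattice defined by the trace of this form, together with the action of a $\Z$-basis
$(\omega_i)$ of $\OK$.

\begin{proposition}
For fixed $K$, Theorem \ref{mt} holds for the canonical filtration of $K$-rational
$\OK$-lattices, where $n$ denotes the rank over $\Z$.
\end{proposition}

\begin{proof}
The volume of an $\OK$-sublattice $M$ in the sense of \cite{Gra} differs from its
Euclidean volume by a factor $c_K^{\rk M}$, with $c_K$ depending only on $K$. This does
not affect the filtration, so we keep the Euclidean volume. We repeat the proof,
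allowing only $\OK$-stable sublattices, and replacing $\Sy$ by the subspace $\Sy_K$ of
elements that commute with $K$. The adjoint of $\omega\in K$ is $\bar\omega$. Hence
Euclidean duals are again $\OK$-lattices, and all the $p_M$ lie in $\Sy_K$. Three
points change.

First, the gradient of $-\Phi$ on $\Sy_K$ is the orthogonal projection of $C(Q)$ onto
$\Sy_K$, and this replaces $C(Q)$. The projection is a rational map. It is the average
of the conjugations by the compact group $\{u\in K\otimes\RR:u\bar u=1\}$, so it
preserves the order and does not increase norms. Proposition \ref{mono} and subroutine
(A) therefore carry over.

Second, let $\kappa\geq1$ be an integer bounding the $\|\omega_i\|$. Hadamard's
inequality applied to the vectors $\omega_ix$ gives
$\lambda(L)\geq\mu_{\min}(L)/\kappa$, in place of the first inequality in
\eqref{mink}. That inequality was used only in Lemma \ref{theta}\,(3) and in Lemma
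\ref{approx}. We now take $S=\kappa^2\lceil n+9/\delta\rceil$. Then
$5^ne^{-\pi S^2/\kappa^2}\leq e^{-4S}$ and $S/\kappa>1$, which is all that these two
proofs require. In Lemma \ref{approx} we enlarge $V$ by the $\OK$-span of the short
vector, so that $\vol V_Q\leq\kappa^n$.

Third, in Steps 3 and 4 of Proposition \ref{exact}, bases and spans are taken over
$K$.
\end{proof}

\end{document}
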